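\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Slope}{\mathrm{Slope}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title{A Formula for the Set of Slopes in Discrete Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of slopes of a parabolic self-map $f$ of the upper half-plane is known to be a closed interval. In this article that interval is computed for every such $f$: its endpoints are read off from the behaviour along rays of a primitive of $1/(f(z)-z)$. The same primitive determines the hyperbolic step. No regularity is assumed, and neither the iterates nor the Koenigs function of $f$ appear in the criteria. As an application, we find exactly which intervals are sets of slopes when the Herglotz measure of $f$ has a finite moment of order $s\in[1,2)$.
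\end{abstract}

\maketitle

\section{Introduction}

By the Denjoy--Wolff Theorem, all the orbits of a holomorphic self-map of the unit disk $\D$ without fixed points tend to one boundary point. The Slope Problem asks from which directions they arrive. It is convenient to work in the upper half-plane $\H$ and to place the Denjoy--Wolff point at $\infty$. The map $f\colon\H\to\H$ then satisfies $\angle\lim_{z\to\infty}f(z)/z\geq 1$. It is called parabolic if this limit equals $1$, and hyperbolic otherwise. We write $z_n=x_n+iy_n=f^n(z_0)$ for the orbit of $z_0\in\H$.

\begin{definition}
The set of slopes $\Slope[f,z_0]\subset[0,\pi]$ is the set of limit points of the sequence $\{\arg z_n\}$.
\end{definition}

In the hyperbolic case this set is a single point of $(0,\pi)$, by the work of Wolff \cite{Wolff} and Valiron \cite{Valiron}. For parabolic functions of positive hyperbolic step it is $\{0\}$ or $\{\pi\}$, as shown by Pommerenke \cite{Pommerenke}. If the hyperbolic step is zero, the argument may oscillate. The first example is due to Wolff \cite{Wolff}, and examples for continuous semigroups were given in \cite{Betsakos,CDG,Kelgiannis}. Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite[Theorems 2.5 and 2.9]{Slope} proved that in this case the set of slopes is a closed interval $[a,b]$ independent of $z_0$, and that every closed subinterval of $[0,\pi]$ occurs.

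Their theorem leaves two questions. The first is \emph{which interval belongs to a given function}. In \cite[Section 3]{Slope} this is answered for some families with a definite slope. Bracci and Roth \cite{BR}, for univalent maps, and Christodoulou and Zarvalis \cite{CZ}, in general, construct a semigroup with the same slopes as $f$. That semigroup is defined through the Koenigs function of $f$, so one has to solve Abel's equation for $f$ before using it. The second question is \emph{which intervals are compatible with a given regularity}. Regularity can be measured by the moments of the Herglotz measure $\mu$ of $f$; see \eqref{eq:Herglotz}. A finite second moment forces a definite slope \cite[Section 3]{Slope}. A finite first moment allows every non-degenerate interval; see \cite[Section 4]{Slope} and the sequel \cite{Examples}.

Here we answer both questions. For a parabolic function $f$, let
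$$v(z)=\Im\int_i^z\frac{dw}{f(w)-w},\qquad z\in\H.$$
In Section \ref{sec:parabolic} we prove that $v$ is bounded along every orbit (Theorem \ref{thm:invariant}). From this we obtain our main result, Theorem \ref{thm:main}: the set of slopes is $[a,b]$, where
\begin{equation}\label{eq:formula}
\begin{aligned}
a&=\sup\Big\{\theta\in(0,\pi):\lim_{r\to+\infty}v(re^{i\theta})=-\infty\Big\},\\
b&=\inf\Big\{\theta\in(0,\pi):\lim_{r\to+\infty}v(re^{i\theta})=+\infty\Big\},
\end{aligned}
\end{equation}
with the conventions $\sup\emptyset=0$ and $\inf\emptyset=\pi$. We also show that $f$ is of zero hyperbolic step if and only if $v(\H)=\R$ (Theorem \ref{thm:step}). The explicit criteria for the step in \cite{HS,Ivrii} need additional hypotheses on $\mu$, whereas this one needs none.

Sections \ref{sec:regular} and \ref{sec:examples} deal with the second question. Let $1\leq s<2$, and leave aside the case of a non-zero drift, where the slope is known to be $0$ or $\pi$. We prove that an interval is the set of slopes of a function with $\int_\R|t|^s\,d\mu(t)<\infty$ if and only if it meets $[\pi-\pi/s,\pi/s]$ (Theorem \ref{thm:moments}). For the intervals containing $\pi/2$, one may replace $|t|^s$ by any continuous weight which is $o(t^2)$ (Theorem \ref{thm:endpoint}).

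Comparing $f$ with the flow of the vector field $f(z)-z$ is an old idea. It is used in the local theory of analytic parabolic germs (see, for instance, \cite{Oudkerk}), and the correction term in Theorem \ref{thm:invariant} is the one suggested by the modified equation of Euler's method \cite[Chapter IX]{HLW}. The new point is that the errors transverse to the flow are summable for \emph{every} parabolic self-map, even if it has no expansion at $\infty$ and its orbits are tangential.

\section{Parabolic functions}\label{sec:parabolic}

In what follows, parabolic functions are self-maps of $\H$ with Denjoy--Wolff point $\infty$. They are exactly the functions
\begin{equation}\label{eq:Herglotz}
f(z)=z+p(z),\qquad p(z)=\beta+\int_\R\frac{1+tz}{t-z}\,d\mu(t),
\end{equation}
where $\beta\in\R$ and $\mu$ is a finite positive measure, not both zero; see \cite[Theorem 6.2.1]{Aaronson} and \cite[Theorem 3.2]{Examples}. In particular, $\angle\lim_{z\to\infty}p(z)/z=0$. We put
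$$h(z)=\int_i^z\frac{dw}{p(w)},\qquad v=\Im h,\qquad \Omega=h(\H).$$
If $\mu=0$, then $f$ is a real translation and $v(z)=(\Im z-1)/\beta$, so Theorems \ref{thm:invariant}, \ref{thm:step} and \ref{thm:main} are immediate. We therefore assume that $\mu\neq0$, that is, $p(\H)\subset\H$.

Let $\rho(z,w)=|z-w|/|z-\overline w|$. The function $f$ is of zero hyperbolic step if $\rho(z_n,z_{n+1})\to0$, and of positive hyperbolic step otherwise. This does not depend on $z_0$. We shall use the following known facts.

\begin{theorem}\label{thm:known}
Let $f$ be parabolic and let $z_0\in\H$.
\begin{enumerate}[\upshape(a)]
\item \cite[Theorem 1 and Remark 1]{Pommerenke}, \cite[Remark 2.3]{Slope} The sequence $p(z_n)/y_n$ has a real limit $B$, and $B=0$ if and only if $f$ is of zero hyperbolic step. The set $\Slope[f,z_0]$ is $\{0\}$ if $B>0$, and it is $\{\pi\}$ if $B<0$.
\item \cite[Corollary 4.6.9]{Abate}, \cite[Theorem 2.5]{Slope} If $f$ is of zero hyperbolic step, then $\rho(z_n,f^n(w))\to0$ for all $w\in\H$, and $\Slope[f,z_0]$ is a closed interval.
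\end{enumerate}
\end{theorem}

Since $\Im p>0$, the theorem of Berkson and Porta \cite{BP} shows that $p$ generates a continuous semigroup $\{\phi_t\}_{t\geq0}$ of holomorphic self-maps of $\H$. Thus $\partial_t\phi_t=p\circ\phi_t$ and $h\circ\phi_t=h+t$. We begin with some elementary properties of $h$.

\begin{lemma}\label{lem:h}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For each $y>0$, the function $x\mapsto v(x+iy)$ is decreasing. Moreover, $h$ is univalent and $\Omega+t\subset\Omega$ for all $t\geq0$.
\item For $z\in\H$ and $0<R\leq\Im z$,
$$\frac{\Im z}{2|p(z)|}\leq\dist(h(z),\partial\Omega)\leq\frac{2\Im z}{|p(z)|},\qquad h(D(z,R))\supset D\Big(h(z),\frac{R}{4|p(z)|}\Big).$$
\item Let $\theta\in(0,\pi)$. If $v$ is bounded above on $\{z\in\H:|\arg z-\theta|<\eta,\ |z|>R\}$ for some $\eta,R>0$, then $v(re^{i\theta})\to-\infty$ as $r\to+\infty$. If it is bounded below on such a set, then $v(re^{i\theta})\to+\infty$.
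\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_xv=\Im h'=\Im(1/p)<0$. Each difference quotient of $h$ is an average of $h'$ over a segment, so it does not vanish. Together with $h\circ\phi_t=h+t$, this gives (a). Part (b) consists of the usual Koebe estimates.

For (c), suppose that $v\leq M$ on the given set. There is $c>0$ such that this set contains $D(re^{i\theta},cr)$ for all large $r$. By (b),
$$v(re^{i\theta})\leq M-\frac{cr}{4|p(re^{i\theta})|}\longrightarrow-\infty.$$
The other case is symmetric.
\end{proof}

Now set $d\sigma(t)=(1+t^2)\,d\mu(t)$, so that $p^{(k)}(z)=k!\int_\R(t-z)^{-k-1}d\sigma(t)$ for $k\geq1$. For $z=x+iy\in\H$, define
\begin{gather*}
\lambda(z)=\frac{\Im p(z)}{y}=\int_\R\frac{d\sigma(t)}{|t-z|^2},\qquad
\kappa(z)=\int_\R\frac{y^2\,d\sigma(t)}{|t-z|^4},\\
q(z)=\Im p'(z)=\int_\R\frac{2y(t-x)}{|t-z|^4}\,d\sigma(t).
\end{gather*}
Then $|q|\leq|p'|\leq\lambda$ and $|p'''|\leq6\kappa/y^2$. We also have
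\begin{equation}\label{eq:second}
|y\,p''(z)-q(z)|\leq6\kappa(z).
\end{equation}
Indeed, write $t-\overline z=|t-z|e^{i\alpha}$, so that $\sin\alpha=y/|t-z|$. Then
$$y\,p''(z)-q(z)=2y\int_\R\frac{e^{3i\alpha}-\cos\alpha}{|t-z|^3}\,d\sigma(t),$$
and $|e^{3i\alpha}-\cos\alpha|\leq|e^{3i\alpha}-e^{i\alpha}|+\sin\alpha=3\sin\alpha$.

Fix an orbit. Let $p_n,\lambda_n,\kappa_n,q_n$ be the values of $p,\lambda,\kappa,q$ at $z_n$, and let $\varepsilon_n=|p_n|/y_n$. In this section, constants may depend on $f$ and $z_0$, but not on $n$. By Theorem \ref{thm:known}(a), $\lambda_n\to0$ and $A=\sup_n\varepsilon_n$ is finite. If $w$ lies on the segment $[z_n,z_{n+1}]$, then $\Im w\geq y_n$ and $|w-z_n|\leq Ay_n$. Hence
\begin{equation}\label{eq:compare}
\frac1{1+A}\leq\frac{|t-w|}{|t-z_n|}\leq1+A,\qquad t\in\R,
\end{equation}
and consequently
\begin{equation}\label{eq:segment}
|p'(w)|\leq C\lambda_n,\qquad|p'''(w)|\leq C\kappa_n/y_n^2,\qquad w\in[z_n,z_{n+1}].
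\end{equation}
Multiplying \eqref{eq:second} by $\varepsilon_n$, and using that $q_n$ is real and $\Im(p_n/y_n)=\lambda_n$, we get
\begin{equation}\label{eq:pp}
\Im\big(p_n\,p''(z_n)\big)=\lambda_nq_n+O(\varepsilon_n\kappa_n).
\end{equation}

The next lemma is the key estimate of the paper.

\begin{lemma}\label{lem:sum}
The numbers $e_n=\varepsilon_n\kappa_n+\lambda_n|q_n|$ satisfy $\sum_ne_n<\infty$.
\end{lemma}

\begin{proof}
\textit{Step 1.} $\sum_n\varepsilon_n\kappa_n<\infty$.

We quantify the loss in the Schwarz--Pick Lemma. Since $y_{n+1}=(1+\lambda_n)y_n$, the positive numbers
$$\delta_n=\frac{|z_{n+1}-z_n|}{\sqrt{y_ny_{n+1}}}=\frac{\varepsilon_n}{\sqrt{1+\lambda_n}}$$
are comparable to $\varepsilon_n$. By \eqref{eq:Herglotz},
$$\frac{z_{n+2}-z_{n+1}}{z_{n+1}-z_n}=1+I_n,\qquad I_n=\int_\R\frac{d\sigma(t)}{(t-z_n)(t-z_{n+1})},$$
and $|I_n|^2\leq\lambda_n\lambda_{n+1}$ by the Cauchy--Schwarz inequality. Therefore
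\begin{align*}
(1+\lambda_n)(1+\lambda_{n+1})\Big(1-\frac{\delta_{n+1}^2}{\delta_n^2}\Big)
&=(1+\lambda_n)(1+\lambda_{n+1})-|1+I_n|^2\\
&\geq\lambda_n+\lambda_{n+1}-2\Re I_n\\
&=\int_\R\abs{\frac1{t-z_n}-\frac1{t-\overline{z_{n+1}}}}^2d\sigma(t)\\
&=\int_\R\frac{|z_n-\overline{z_{n+1}}|^2\,d\sigma(t)}{|t-z_n|^2|t-z_{n+1}|^2}\geq\frac{4\kappa_n}{(1+A)^2}.
\end{align*}
The last inequality uses \eqref{eq:compare} and $|z_n-\overline{z_{n+1}}|\geq2y_n$. As $1-u^2\leq2(1-u)$ for real $u$, it follows that $\varepsilon_n\kappa_n\leq C(\delta_n-\delta_{n+1})$. The right-hand side has sum at most $C\delta_0$.

\medskip
\textit{Step 2.} $\sum_n\lambda_n|q_n|<\infty$.

By Taylor's formula and \eqref{eq:segment},
$$p'(z_{n+1})=p'(z_n)+p_n\,p''(z_n)+O(\varepsilon_n^2\kappa_n).$$
Taking imaginary parts and using \eqref{eq:pp}, we obtain $q_{n+1}=(1+\lambda_n)q_n+O(\varepsilon_n\kappa_n)$. Thus
$$\lambda_n|q_n|\leq|q_{n+1}|-|q_n|+C\varepsilon_n\kappa_n.$$
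Since $|q_n|\leq\lambda_n$ is bounded, the claim follows from Step 1.
\end{proof}

\begin{theorem}\label{thm:invariant}
Let $f$ be parabolic and let $z_0\in\H$. Then the sequence
$$v(z_n)+\tfrac12\arg\big(f(z_n)-z_n\big)$$
has a finite limit. Moreover, $v$ is bounded on the polygonal line $\Pi=\bigcup_n[z_n,z_{n+1}]$, and $h(z_{n+1})-h(z_n)\to1$.
\end{theorem}

\begin{proof}
For $0\leq u\leq1$, let $P_n(u)=p(z_n+up_n)/p_n$. All the estimates below are uniform in $u$. By \eqref{eq:segment}, we have $|P_n(u)-1|\leq C\lambda_n$ and
$$P_n(u)=1+u\,p'(z_n)+\frac{u^2}2\,p_n\,p''(z_n)+O(\varepsilon_n^2\kappa_n).$$
Hence, by \eqref{eq:pp}, $\Im P_n(u)=uq_n+O(e_n)$. For complex numbers $P$ with $|P-1|\leq1/2$,
$$\Im\frac1P=-\big(1+O(|P-1|)\big)\Im P,\qquad\arg P=\big(1+O(|P-1|)\big)\Im P.$$
Since $\lambda_n\to0$ and $\lambda_n|q_n|\leq e_n$, for all large $n$ we get
\begin{equation}\label{eq:P}
\Im\frac1{P_n(u)}=-uq_n+O(e_n),\qquad\arg P_n(1)=q_n+O(e_n).
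\end{equation}
On the other hand, for large $n$ and $0\leq\ell\leq1$,
\begin{equation}\label{eq:increment}
h(z_n+\ell p_n)-h(z_n)=\int_0^\ell\frac{du}{P_n(u)}=\ell+O(\lambda_n).
\end{equation}
The arguments of $p_n$ and $p_{n+1}$ lie in $(0,\pi)$, so $\arg P_n(1)=\arg p_{n+1}-\arg p_n$. By \eqref{eq:P} and the first equality in \eqref{eq:increment},
$$v(z_{n+1})-v(z_n)=-\frac{q_n}2+O(e_n),\qquad\arg p_{n+1}-\arg p_n=q_n+O(e_n).$$
The increments of $v(z_n)+\frac12\arg p_n$ are therefore $O(e_n)$, and the sequence converges by Lemma \ref{lem:sum}. In particular, $v(z_n)$ is bounded. The remaining assertions follow from \eqref{eq:increment}.
\end{proof}

As a first consequence, we characterize the hyperbolic step.

\begin{theorem}\label{thm:step}
A parabolic function $f$ is of zero hyperbolic step if and only if $v(\H)=\R$. If $f$ is of positive hyperbolic step, then $v$ is bounded below when $\Slope[f,z_0]=\{0\}$, and bounded above when $\Slope[f,z_0]=\{\pi\}$.
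\end{theorem}

\begin{proof}
Let $M=\sup_n|v(z_n)|$, which is finite by Theorem \ref{thm:invariant}, and let $d_n=\dist(h(z_n),\partial\Omega)$. By Theorem \ref{thm:known}(a) and Lemma \ref{lem:h}(b), the step is zero if and only if $d_n\to+\infty$.

If the interval $v(\H)$ is not $\R$, then $\Omega$ lies in a horizontal half-plane. As $|\Im h(z_n)|\leq M$, the sequence $d_n$ is bounded, and the step is positive.

Suppose that $v(\H)=\R$, and let $R>M$. The open set $\Omega$ meets every horizontal line and is invariant under translations to the right. By the compactness of $[-R,R]$, it contains a half-strip $\{w:\Re w\geq T,\ |\Im w|\leq R\}$. Theorem \ref{thm:invariant} gives $\Re h(z_n)\to+\infty$, so $\liminf_nd_n\geq R-M$. Since $R$ is arbitrary, the step is zero.

Finally, let the step be positive, so that $p_n/y_n\to B\neq0$. Fix $L>0$. For $u\geq0$ we have $|p'(z_n+iuy_n)|\leq\lambda(z_n+iuy_n)\leq\lambda_n$. Hence $p(z_n+iuy_n)/y_n\to B$ uniformly for $u\in[0,L]$, and
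$$v(z_n+iLy_n)-v(z_n)=\Re\int_0^L\frac{y_n\,du}{p(z_n+iuy_n)}\longrightarrow\frac LB.$$
If $B>0$, this shows that $v$ is unbounded above. Since $v(\H)\neq\R$, it is bounded below. The case $B<0$ is symmetric.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a parabolic function. Then $\Slope[f,z_0]=[a,b]$ for every $z_0\in\H$, where $a$ and $b$ are given by \eqref{eq:formula}.
\end{theorem}

\begin{proof}
Suppose first that the step is positive and $\Slope[f,z_0]=\{0\}$. By Theorem \ref{thm:step} and Lemma \ref{lem:h}(c), $v(re^{i\theta})\to+\infty$ for all $\theta\in(0,\pi)$, so $a=b=0$. In the same way, $a=b=\pi$ if the step is positive and $\Slope[f,z_0]=\{\pi\}$.

Now let the step be zero. By Theorem \ref{thm:known}(b), $\Slope[f,z_0]=[a',b']$, where $a'=\liminf_n\arg z_n$ and $b'=\limsup_n\arg z_n$. For every $L>0$ we have $\Im f^n(iL)\geq L$ and $\rho(z_n,f^n(iL))\to0$. It follows that the increasing sequence $y_n$ tends to $+\infty$. Hence $\Pi$ meets each horizontal line of height at least $y_0$. By Theorem \ref{thm:invariant}, there is $M$ such that $|v|\leq M$ on $\Pi$.

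Let $0<\theta<a'$, and choose $\theta'\in(\theta,a')$. All but finitely many segments of $\Pi$ lie in the convex set $\{z\in\H:\arg z>\theta'\}$. So every point $z$ of large modulus with $\theta/2<\arg z<\theta'$ lies to the right of a point of $\Pi$ of the same height. By Lemma \ref{lem:h}(a), $v(z)\leq M$ at such points. By Lemma \ref{lem:h}(c), $v(re^{i\theta})\to-\infty$.

Let $a'<\theta<\pi$. For infinitely many $n$ we have $\arg z_n<\theta$. For those $n$, the point of argument $\theta$ and height $y_n$ lies to the left of $z_n$, and so $v\geq-M$ there. Thus $v(re^{i\theta})$ does not tend to $-\infty$.

These two facts give $a=a'$. Exchanging left and right, we get $b=b'$.
\end{proof}

In particular, the orbits converge non-tangentially if and only if $v$ tends to $-\infty$ along some ray $\arg z=\theta\in(0,\pi)$ and to $+\infty$ along another. The results above also link $f$ to an explicit semigroup.

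\begin{corollary}
Let $f(z)=z+p(z)$ be parabolic. The functions $z+cp(z)$, $c>0$, all have the same set of slopes and the same type of hyperbolic step. If the step is zero, then there are $C>0$ and real numbers $t_n$ with $t_{n+1}-t_n\to1$ such that, for all large $n$, the semigroup generated by $p$ satisfies
$$|\phi_t(i)-z_n|\leq C\,|z_{n+1}-z_n|,\qquad t_n\leq t\leq t_{n+1}.$$
\end{corollary}

\begin{proof}
Replacing $p$ by $cp$ replaces $v$ by $v/c$, which gives the first assertion. For the second, let $t_n=\Re h(z_n)$ and $M=\sup_n|v(z_n)|$. For large $n$ and $t\in[t_n,t_{n+1}]$, we have $h(\phi_t(i))=t$ and $|t-h(z_n)|<M+2$. Since $\varepsilon_n\to0$, we may apply Lemma \ref{lem:h}(b) at $z_n$ with $R=4(M+2)|p_n|$. The univalence of $h$ then yields $\phi_t(i)\in D(z_n,R)$.
\end{proof}

We illustrate the formula with two functions whose orbits oscillate. Note that $z^i=e^{-\theta}e^{i\log r}\in\D$ for $z=re^{i\theta}\in\H$.

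\begin{example}
The function $f(z)=z+i/(1+z^i)$ is parabolic. Up to additive constants, $h(z)=-i\big(z+z^{1+i}/(1+i)\big)$ and
$$v(re^{i\theta})=-r\Big(\cos\theta+\frac{e^{-\theta}}{\sqrt2}\cos\big(\log r+\theta-\tfrac\pi4\big)\Big).$$
Hence $\Slope[f,z_0]=[a,b]$, where $a$ and $b$ are the unique solutions in $(0,\pi)$ of $\sqrt2\,e^a\cos a=1$ and $\sqrt2\,e^b\cos b=-1$.
\end{example}

\begin{example}
Wolff's example, in the form given in \cite{Examples}, is $f(z)=z+ie^{\pi/2}(1+z^i)$. Let $W(\zeta)=\sum_{k\geq0}(-\zeta)^k/(1+ik)$ for $\zeta\in\D$. Up to an additive constant, $h(z)=-ie^{-\pi/2}z\,W(z^i)$. Therefore the endpoints of its set of slopes are
\begin{align*}
a&=\sup\big\{\theta\in(0,\pi):\Re(e^{i\theta}W(\zeta))>0\text{ whenever }|\zeta|=e^{-\theta}\big\},\\
b&=\inf\big\{\theta\in(0,\pi):\Re(e^{i\theta}W(\zeta))<0\text{ whenever }|\zeta|=e^{-\theta}\big\}.
\end{align*}
For $|\zeta|\leq e^{-\pi/4}$ we have $|W(\zeta)-1|\leq-\log(1-|\zeta|)<1/\sqrt2$. Thus $[a,b]\subset[\pi/4,3\pi/4]$, and the orbits converge non-tangentially.
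\end{example}

\section{Functions with some regularity}\label{sec:regular}

If $\int_\R|t|\,d\mu(t)<\infty$, then \eqref{eq:Herglotz} takes the form
\begin{equation}\label{eq:drift}
p(z)=\tilde\beta+\int_\R\frac{d\sigma(t)}{t-z},\qquad\tilde\beta=\beta-\int_\R t\,d\mu(t).
\end{equation}
We call $\tilde\beta$ the drift of $f$. If $\tilde\beta\neq0$, the set of slopes is $\{0\}$ or $\{\pi\}$ \cite[Theorem 3.4]{Slope}. If $\tilde\beta=0$ and $\int_\R t^2d\mu(t)<\infty$, it is $\{\pi/2\}$ \cite[Theorem 3.3]{Slope}. To treat the moments of intermediate order, we first relate them to the decay of $p$.

\begin{lemma}\label{lem:moments}
Let $f$ be parabolic and let $1\leq s<2$.
\begin{enumerate}[\upshape(a)]
\item If $\int_\R|t|^sd\mu(t)<\infty$, then $p(z)=\tilde\beta+o(|z|^{1-s})$ as $z\to\infty$ non-tangentially.
\item If $\int_1^\infty y^{s-2}|p(iy)|\,dy<\infty$, then $\int_\R|t|^sd\mu(t)<\infty$, $\tilde\beta=0$, and $f$ is of zero hyperbolic step.
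\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a sector $\eta\leq\arg z\leq\pi-\eta$ we have $|t-z|\geq c(t^2+|z|^2)^{1/2}$. Hence $|z|^{s-1}/|t-z|\leq C(1+t^2)^{s/2-1}$ for $|z|\geq1$. This bound is $\sigma$-integrable, so the claim follows from \eqref{eq:drift} and dominated convergence.

(b) Integrating only over $|t|\leq y\leq2|t|$, we find that
$$\int_1^\infty y^{s-2}\Im p(iy)\,dy=\int_\R\int_1^\infty\frac{y^{s-1}\,dy}{t^2+y^2}\,d\sigma(t)\geq\frac15\int_{|t|\geq1}|t|^{s-2}d\sigma(t).$$
So the moment of order $s$ is finite. By (a), $p(iy)\to\tilde\beta$, and the hypothesis forces $\tilde\beta=0$. If the step were positive, then by Theorem \ref{thm:step} one of the functions $\pm h+ic$, $c\in\R$, would map $\H$ into $\H$. By the Julia--Wolff--Carath\'eodory Theorem, $h'(iy)=1/p(iy)$ would have a finite limit as $y\to+\infty$. This contradicts $p(iy)\to0$.
\end{proof}

The next theorem says that the faster $p$ decays, the closer to $\pi/2$ the set of slopes must come. For semigroups, related restrictions were obtained from asymptotic expansions of the generator in \cite{EKRS}, and from the geometry of the Koenigs domain in \cite{Extents}.

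\begin{theorem}\label{thm:obstruction}
Let $1<s<2$, and let $f$ be a parabolic function with $p(iy)=O(y^{1-s})$ as $y\to+\infty$. If $\Slope[f,z_0]=[a,b]$, then $a\leq\pi/s$ and $b\geq\pi-\pi/s$.
\end{theorem}

\begin{proof}
Suppose that $a>\pi/s$. By Theorem \ref{thm:main}, there are $\theta\in(\pi/s,\pi)$ and $R>0$ such that $v(re^{i\theta})<0$ for $r\geq R$. By Lemma \ref{lem:h}(a), $v<0$ on the sector $Re^{i\theta}+\{z:0<\arg z<\theta\}$. Therefore
$$G(w)=-h\big(Re^{i\theta}+w^{\theta/\pi}\big)$$
maps $\H$ into $\H$, and so $G'(iy)$ stays bounded as $y\to+\infty$. Setting $r=y^{\theta/\pi}$ and $\zeta_r=Re^{i\theta}+re^{i\theta/2}$, this reads
$$|p(\zeta_r)|\geq c\,r^{1-\pi/\theta}\qquad\text{for large }r,$$
with $c>0$. The hyperbolic distance between $\zeta_r$ and $ir$ stays bounded as $r\to+\infty$. By the Schwarz--Pick Lemma, so does the distance between $p(\zeta_r)$ and $p(ir)$. Hence $|p(\zeta_r)|\leq C|p(ir)|=O(r^{1-s})$. This gives $s\leq\pi/\theta$, a contradiction.

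The bound on $b$ follows by applying the bound on $a$ to $z\mapsto-\overline{f(-\overline z)}$, whose set of slopes is $[\pi-b,\pi-a]$.
\end{proof}

\section{Examples with prescribed slope}\label{sec:examples}

We now show that there are no further restrictions. The model is $p(z)=e^{i\gamma\vartheta}z^{1-\gamma}$, for which the ray of argument $\vartheta$ is invariant; functions of this kind appear in \cite[Section 3]{Slope}. The largest $\gamma$ for which it maps $\H$ into $\H$ is $\pi/\max\{\vartheta,\pi-\vartheta\}$. We let $\vartheta$ vary slowly with $\log|z|$. To keep $\Im p>0$, we prescribe the boundary values of $\arg p$, as in the exponential representation of Aronszajn and Donoghue \cite{AD}.

\begin{lemma}\label{lem:construction}
Let $\vartheta\colon\R\to(0,\pi)$ be a Lipschitz function whose Lipschitz constant on $[\xi,+\infty)$ tends to $0$ as $\xi\to+\infty$. Put
$$\gamma=\frac{\pi}{\max\{\vartheta,\pi-\vartheta\}}\in(1,2].$$
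Then there is a parabolic function $f(z)=z+p(z)$ such that
\begin{equation}\label{eq:size}
\log|p(ie^\xi)|=\int_0^\xi(1-\gamma(\eta))\,d\eta+O(1),\qquad\xi\geq0,
\end{equation}
and, for all $z_0\in\H$,
$$\Slope[f,z_0]=\Big[\liminf_{\xi\to+\infty}\vartheta(\xi),\ \limsup_{\xi\to+\infty}\vartheta(\xi)\Big].$$
\end{lemma}

\begin{proof}
\textit{Step 1.} Definition and size of $p$.

Let $u_0=\gamma\vartheta\in(0,\pi]$ and $u_\pi=\pi-\gamma(\pi-\vartheta)\in[0,\pi)$. Note that $u_\pi-u_0=\pi(1-\gamma)$. On the strip $\{\xi+i\theta:0<\theta<\pi\}$, the bounded harmonic function with boundary values $u_0$ and $u_\pi$ is
$$u(\xi+i\theta)=(K_\theta*u_0)(\xi)+(K_{\pi-\theta}*u_\pi)(\xi),\qquad K_\theta(\eta)=\frac1{2\pi}\,\frac{\sin\theta}{\cosh\eta-\cos\theta},$$
where $\int_\R K_\theta=1-\theta/\pi$. We have $0<u<\pi$. Choose a holomorphic function $U$ on the strip with $\Im U=u$, and let $p(z)=\exp U(\log z)$. Then $p(\H)\subset\H$. Since $U'=\partial_\theta u+i\partial_\xi u$, differentiating the kernels at $\theta=\pi/2$ gives
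$$\frac d{d\xi}\log|p(ie^\xi)|=\partial_\theta u(\xi+i\pi/2)=\int_\R\frac{1-\gamma(\xi-\eta)}{2\cosh^2\eta}\,d\eta.$$
Here $1/(2\cosh^2\eta)$ is a probability density with a finite first moment, and translating $\gamma$ by $\eta$ changes its integral over any interval by $O(|\eta|)$. Integrating in $\xi$, we obtain \eqref{eq:size}. In particular, $p(iy)$ is bounded for $y\geq1$, so $f(z)=z+p(z)$ is parabolic.

\medskip
\textit{Step 2.} The set of slopes.

Fix $\theta\in(0,\pi)$ and let $\xi\to+\infty$. The functions $\gamma$, $u_0$ and $u_\pi$ are bounded and Lipschitz, and their derivatives (defined almost everywhere) tend to $0$. By dominated convergence,
$$u(\xi+i\theta)=\gamma(\xi)\vartheta(\xi)+(1-\gamma(\xi))\theta+o(1),\qquad U'(\xi+i\theta)=1-\gamma(\xi)+o(1).$$
Consider
$$E(\xi)=\frac d{d\xi}\,h(e^{\xi+i\theta})=\exp\big(\xi+i\theta-U(\xi+i\theta)\big).$$
Then $E'/E=\gamma+o(1)$ and $\arg E=\gamma(\theta-\vartheta)+o(1)$. For large $\xi$ we have $|E|'\geq|E|/2$, so $|E(\xi)|\to+\infty$ and $\int_0^\xi|E|=O(|E(\xi)|)$. Also, $(E/\gamma)'=E\,(1+o(1))$ almost everywhere. Integrating, we get $h(e^{\xi+i\theta})=E(\xi)/\gamma(\xi)+o(|E(\xi)|)$, and hence
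\begin{equation}\label{eq:vray}
v(e^{\xi+i\theta})=\frac{|E(\xi)|}{\gamma(\xi)}\Big(\sin\big(\gamma(\xi)(\theta-\vartheta(\xi))\big)+o(1)\Big).
\end{equation}
From $\gamma\geq1$, $\gamma\vartheta\leq\pi$ and $\gamma(\pi-\vartheta)\leq\pi$ it follows that $\theta-\pi\leq\gamma(\theta-\vartheta)\leq\theta$. So the sine in \eqref{eq:vray} has the sign of $\theta-\vartheta(\xi)$, and it is bounded away from $0$ whenever $\theta-\vartheta(\xi)$ is.

Consequently, $v(re^{i\theta})\to-\infty$ if $\theta<\liminf\vartheta$. If $\theta>\liminf\vartheta$, then $v(re^{i\theta})\to+\infty$ along a sequence of radii tending to $+\infty$. By Theorem \ref{thm:main}, the left endpoint of the set of slopes is $\liminf\vartheta$. The right endpoint is found in the same way.
\end{proof}

\begin{theorem}\label{thm:moments}
Let $1\leq s<2$ and $0\leq a\leq b\leq\pi$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
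\item $[a,b]$ is the set of slopes of a parabolic function of zero hyperbolic step with $\int_\R|t|^sd\mu(t)<\infty$ and $\tilde\beta=0$;
\item $[a,b]$ is the set of slopes of a parabolic function with $f(iy)-iy=O(y^{1-s})$ as $y\to+\infty$;
\item $a\leq\pi/s$ and $b\geq\pi-\pi/s$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:moments}(a), (a) implies (b). That (b) implies (c) is trivial for $s=1$, and is Theorem \ref{thm:obstruction} for $s>1$.

Assume (c), and let $\theta_*$ be the point of $[a,b]$ closest to $\pi/2$. Then $|\theta_*-\pi/2|\leq\pi/s-\pi/2$. We let $\vartheta$ stay near $\theta_*$ most of the time and sweep $[a,b]$ only rarely. Take any sequence with $T_1\geq2$ and $T_{k+1}\geq2T_k$. The intervals $J_k=[T_k,T_k+k]$ are disjoint, and their union $J$ meets $[0,\xi]$ in a set of measure $O(\log^2\xi)$ as $\xi\to+\infty$.

Let $\vartheta_0=\theta_*$ outside $J$. Divide each $J_k$ into three equal parts, and let $\vartheta_0$ go linearly from $\theta_*$ to $a$ on the first, from $a$ to $b$ on the second, and from $b$ to $\theta_*$ on the third. Define
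$$\vartheta=\frac\pi2+(1-\omega)\Big(\vartheta_0-\frac\pi2\Big),\qquad\omega(\xi)=(2+|\xi|)^{-1/2}.$$
Since $|\vartheta_0'|\leq3\pi/k$ on $J_k$, Lemma \ref{lem:construction} applies. It gives a parabolic function $f$ whose set of slopes is $[a,b]$.

Outside $J$ we have
$$\max\{\vartheta,\pi-\vartheta\}\leq\frac\pi2+(1-\omega)\Big(\frac\pi s-\frac\pi2\Big)=\frac\pi s\Big(1-\Big(1-\frac s2\Big)\omega\Big),$$
and so $\gamma\geq s+c\,\omega$, where $c=s(1-s/2)>0$. On $J$ we have $\gamma\geq1$. Therefore
$$\int_0^\xi\gamma(\eta)\,d\eta\geq s\xi+2c\sqrt\xi-O(\log^2\xi),\qquad\xi\to+\infty.$$
By \eqref{eq:size},
$$|p(iy)|\leq C\,y^{1-s}e^{-c\sqrt{\log y}},\qquad y\geq1.$$
Now (a) follows from Lemma \ref{lem:moments}(b).
\end{proof}

For instance, with zero drift and a finite moment of order $3/2$, the possible sets of slopes are exactly the closed subintervals of $[0,\pi]$ that meet $[\pi/3,2\pi/3]$. The intervals allowed for every $s<2$ are those containing $\pi/2$. For them the construction gives more, and it shows that the weight $t^2$ in \cite[Theorem 3.3]{Slope} cannot be replaced by any weight of smaller order.

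\begin{theorem}\label{thm:endpoint}
Let $0\leq a\leq\pi/2\leq b\leq\pi$, and let $\psi\colon\R\to[0,+\infty)$ be continuous with $\psi(t)=o(t^2)$ as $|t|\to\infty$. Then $[a,b]$ is the set of slopes of a parabolic function of zero hyperbolic step with $\int_\R(|t|+\psi(t))\,d\mu(t)<\infty$ and $\tilde\beta=0$.
\end{theorem}

\begin{proof}
Use the previous construction with $s=1$, choosing the numbers $T_k$ so large that $\psi(t)\leq e^{-k^2}(1+t^2)$ for $|t|\geq R_k=e^{T_k}$. Only the integrability of $\psi$ remains to be checked. Now $\theta_*=\pi/2$, so $\gamma=2$ outside $J$. For $y>0$,
$$\sigma([-y,y])\leq\int_\R\frac{2y^2\,d\sigma(t)}{t^2+y^2}=2y\Im p(iy).$$
Hence, by \eqref{eq:size},
$$\sigma([-R_{k+1},R_{k+1}])\leq C\exp\int_0^{T_{k+1}}(2-\gamma(\eta))\,d\eta\leq Ce^{k(k+1)/2}.$$
It follows that
\[
\int_{|t|\geq R_1}\psi\,d\mu\leq\sum_{k\geq1}e^{-k^2}\sigma([-R_{k+1},R_{k+1}])\leq C\sum_{k\geq1}e^{-k(k-1)/2}<\infty.\qedhere
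\]
\end{proof}

\begin{remark}
Theorem \ref{thm:moments} can be restated in the unit disk. Let $g\colon\D\to\D$ be parabolic with Denjoy--Wolff point $\tau$, and let $f$ be its conjugate under $z=i(\tau+w)/(\tau-w)$. For $1\leq s<2$, write $g\in C_A^{1+s}(\tau)$ if there is $c\in\C$ such that
$$g(w)=w+c(w-\tau)^2+o(|w-\tau|^{1+s})$$
as $w\to\tau$ non-tangentially. The regularity established for the examples in \cite[Section 4]{Slope} and \cite{Examples} is $C_A^2(\tau)$.

Put $Q=(g(w)-w)/(w-\tau)^2$ and $P=p(z)/(2i\tau)$. Then
$$P=\frac{Q}{1+(w-\tau)Q},\qquad Q=\frac{P}{1-(w-\tau)P}.$$
As $s<2$, the condition on $g$ is thus equivalent to $p(z)=c'+o(|z|^{1-s})$ non-tangentially, where $c'=2i\tau c$. If $c'\neq0$, then $v(re^{i\theta})=r\big(\sin(\theta-\arg c')+o(1)\big)/|c'|$, and Theorem \ref{thm:main} gives the definite slope $\arg c'$. The case $c'=0$ is covered by Theorem \ref{thm:moments} and Lemma \ref{lem:moments}(a).

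We conclude that an interval $[a,b]\subset[0,\pi]$ with $a<b$ is the set of slopes of $f$ for some $g\in C_A^{1+s}(\tau)$ if and only if it meets $[\pi-\pi/s,\pi/s]$. Taking $\psi(t)=t^2/\log(2+|t|)$ in Theorem \ref{thm:endpoint}, we obtain a single function with set of slopes $[0,\pi]$ which belongs to $C_A^{1+s}(\tau)$ for every $s\in[1,2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aaronson} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Math. Surveys Monogr. \textbf{50}, Amer. Math. Soc., 1997.

\bibitem{Abate} M. Abate, \emph{Holomorphic Dynamics on Hyperbolic Riemann Surfaces}, De Gruyter Stud. Math. \textbf{89}, De Gruyter, 2022.

\bibitem{AD} N. Aronszajn and W. F. Donoghue, \emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part}, J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{BP} E. Berkson and H. Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.

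\bibitem{Betsakos} D. Betsakos, \emph{On the asymptotic behavior of the trajectories of semigroups of holomorphic functions}, J. Geom. Anal. \textbf{26} (2016), 557--569.

\bibitem{BR} F. Bracci and O. Roth, \emph{Semigroup-fication of univalent self-maps of the unit disc}, arXiv:2002.08252.

\bibitem{CZ} A. Christodoulou and K. Zarvalis, \emph{Semigroup models for discrete holomorphic iteration in the unit disc}, arXiv:2511.19022.

\bibitem{HS} M. D. Contreras, F. J. Cruz-Zamorano and L. Rodr\'iguez-Piazza, \emph{Characterization of the hyperbolic step of parabolic functions}, arXiv:2309.00402.

\bibitem{Slope} M. D. Contreras, F. J. Cruz-Zamorano and L. Rodr\'iguez-Piazza, \emph{The Slope Problem in Discrete Iteration}, arXiv:2406.08389. Results are numbered as in the version of June 2024.

\bibitem{Examples} M. D. Contreras, F. J. Cruz-Zamorano and L. Rodr\'iguez-Piazza, \emph{Examples in Discrete Iteration of Arbitrary Intervals of Slopes}, arXiv:2411.11975.

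\bibitem{CDG} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{Slope problem for trajectories of holomorphic semigroups in the unit disc}, arXiv:1406.3614.

\bibitem{Extents} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, \emph{Angular extents and trajectory slopes in the theory of holomorphic semigroups in the unit disk}, J. Geom. Anal. \textbf{31} (2021), 10603--10633.

\bibitem{EKRS} M. Elin, D. Khavinson, S. Reich and D. Shoikhet, \emph{Linearization models for parabolic dynamical systems via Abel's functional equation}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 439--472.

\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

\bibitem{Ivrii} O. Ivrii, \emph{Dynamics of simply parabolic inner functions}, arXiv:2606.19260.

\bibitem{Kelgiannis} G. Kelgiannis, \emph{Trajectories of semigroups of holomorphic functions and harmonic measure}, J. Math. Anal. Appl. \textbf{474} (2019), 1364--1374.

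\bibitem{Oudkerk} R. Oudkerk, \emph{The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$}, Ph.D. thesis, University of Warwick, 1999.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{On the iteration of analytic functions in a halfplane, I}, J. London Math. Soc. (2) \textbf{19} (1979), 439--447.

\bibitem{Valiron} G. Valiron, \emph{Sur l'it\'eration des fonctions holomorphes dans un demi-plan}, Bull. Sci. Math. \textbf{55} (1931), 105--128.

\bibitem{Wolff} J. Wolff, \emph{Sur l'it\'eration des fonctions holomorphes dans un demi-plan}, Bull. Soc. Math. France \textbf{57} (1929), 195--203.

\end{thebibliography}

\end{document}
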